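\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The affine invariant Finner inequality and its reverse]{An elementary proof of the affine invariant Finner inequality and its reverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the affine invariant Finner inequality of Alonso-Guti\'errez, Bernu\'es, Brazitikos and Carbery and of its reverse form, with the sharp constants. One induction on the dimension yields both inequalities, and the constant is read off from a block triangular matrix. The only inequality taken for granted is the one between the arithmetic and geometric means. In particular, Barthe's reverse Brascamp-Lieb theorem is not needed.
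\end{abstract}

\maketitle

\section{Introduction and notation}

The inequalities of Loomis and Whitney \cite{LW} and of Meyer \cite{M} bound the volume of a convex body $K\subseteq\R^n$ from above by its coordinate projections and from below by its coordinate sections:
\begin{equation}\label{eq:LWM}
\frac{n!}{n^n}\prod_{i=1}^n|K\cap e_i^\perp|\leqslant|K|^{n-1}\leqslant\prod_{i=1}^n|P_{e_i^\perp}K|.
\end{equation}
Here $\{e_i\}_{i=1}^n$ is the canonical basis, $P_E$ is the orthogonal projection onto a subspace $E$, and $|\cdot|$ is Lebesgue measure of the appropriate dimension.

Subsets $S_1,\dots,S_m$ of $[n]=\{1,\dots,n\}$ are called a \emph{uniform cover} of $[n]$ with weights $p_1,\dots,p_m>0$ if
$$
\sum_{j\,:\,i\in S_j}p_j=1\qquad\text{for every }i\in[n].
$$
The upper bound in \eqref{eq:LWM} was extended to the coordinate subspaces of a uniform cover by Bollob\'as and Thomason \cite{BT}, and the lower bound by Liakopoulos \cite{L}. The corresponding functional inequalities are Finner's inequality \cite{F} and a case of Barthe's reverse Brascamp-Lieb inequality \cite{Bar}.

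Alonso-Guti\'errez, Bernu\'es, Brazitikos and Carbery \cite{ABBC} replaced $\{e_i\}_{i=1}^n$ by an arbitrary basis $\{w_i\}_{i=1}^n$. Fix such a basis and a uniform cover, and put
$$
H_j={\rm span}\{w_k:k\in S_j\},\qquad \widetilde H_j={\rm span}\{w_k:k\notin S_j\},\qquad p=\sum_{j=1}^mp_j.
$$
Writing $|\wedge_{k\in S}w_k|$ for the volume of the parallelepiped with edges $w_k$, $k\in S$, let
$$
BL_1=\frac{\prod_{j=1}^m|\wedge_{k\notin S_j}w_k|^{p_j}}{|\wedge_{i=1}^nw_i|^{p-1}},\qquad
BL_2=\frac{\prod_{j=1}^m|\wedge_{k\in S_j}w_k|^{p_j}}{|\wedge_{i=1}^nw_i|}.
$$
Their main theorem reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{ABBC}}]\label{thm:main}
Let $f_j:\widetilde H_j^\perp\to[0,\infty)$, $1\leqslant j\leqslant m$, be integrable. Then
\begin{equation}\label{eq:direct}
\int_{\R^n}\prod_{j=1}^mf_j^{p_j}(P_{\widetilde H_j^\perp}x)\,dx\leqslant BL_1\prod_{j=1}^m\Big(\int_{\widetilde H_j^\perp}f_j\Big)^{p_j}.
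\end{equation}
If $f:\R^n\to[0,\infty)$ is integrable and $f(\sum_jp_jx_j)\geqslant\prod_jf_j^{p_j}(x_j)$ for all choices of $x_j\in\widetilde H_j^\perp$, then
\begin{equation}\label{eq:reverse}
\int_{\R^n}f\geqslant\frac1{BL_1}\prod_{j=1}^m\Big(\int_{\widetilde H_j^\perp}f_j\Big)^{p_j}.
\end{equation}
\end{thm}

They also give a second form of it.

\begin{thm}[{\cite[Theorem 1.3]{ABBC}}]\label{thm:second}
Theorem \ref{thm:main} remains true with $H_j$ in place of $\widetilde H_j^\perp$ and $BL_2$ in place of $BL_1$.
\end{thm}

There are two proofs of \eqref{eq:direct} in \cite{ABBC}. One uses the duality and factorisation method of \cite{CHV}. The other reduces Theorem \ref{thm:second} to Finner's inequality by means of the square root of $\sum_iw_i\otimes w_i$, and reaches Theorem \ref{thm:main} through an identity for the minors of the dual basis. A quicker route is to combine Finner's inequality with the linear invariance of Brascamp-Lieb inequalities \cite[Lemma 3.3]{BCCT}; see \cite{BB} for the case in which $\R^n$ is the direct sum of the $\widetilde H_j$.

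All of these leave \eqref{eq:reverse} to be proved. In \cite{ABBC} it is obtained from Barthe's theorem that a Brascamp-Lieb inequality and its reverse have reciprocal best constants. Barthe's inequality is also the tool used for orthonormal bases, in \cite{L} and more recently in \cite{BFK}. Its proofs rely on Brenier's transport map \cite{Bar}, on heat flow \cite{BH}, on stochastic calculus \cite{Le}, or on entropic duality and Gaussian optimality \cite{LCCV}.

The purpose of this note is to remove that step. The induction which proves Finner's inequality proves the reverse inequality at the same time, provided it is run on a two-sided estimate (Proposition \ref{prop:coord}). If $W$ is the matrix with columns $w_i$, the substitution $x=Wy$ turns one side of this estimate into \eqref{eq:direct}, and the substitution $y=W^tx$ turns the other into \eqref{eq:reverse}. The constants are reciprocal because a matrix and its transpose have the same determinant. Besides linear algebra and basic Lebesgue integration, we use only the arithmetic-geometric mean inequality.

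\begin{rmk}
When every $S_j$ equals $[n]$, Theorem \ref{thm:main} consists of the H\"older and Pr\'ekopa-Leindler inequalities in $\R^n$, so any self-contained proof has to establish these two. In that case our argument is the textbook one. The general case adds only a constant factor in the inductive step and a linear substitution.
\end{rmk}

The individual ingredients are not new. The level set argument on the line goes back to Henstock and Macbeath \cite{HM} and to Brascamp and Lieb \cite{BrL}; see also \cite{G}. Integrating out one variable at a time is the method of \cite{F}, and is the usual way of extending the Pr\'ekopa-Leindler inequality to $\R^n$. It is remarked in \cite{LCCV} that reverse Brascamp-Lieb inequalities tensorise in the same manner. Our inductive step is an elementary instance of the splitting along critical subspaces, developed in \cite{BCCT} and extended to forward-reverse inequalities by Courtade and Liu \cite{CL}. In those works the splitting is one part of a general Gaussian theory. The point here is that, for Theorem \ref{thm:main}, the rest of that theory can be dispensed with.

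Section \ref{sec:prelim} fixes some conventions and treats the real line. Theorems \ref{thm:main} and \ref{thm:second} are proved in Section \ref{sec:finner}. Section \ref{sec:LW} recalls how the geometric inequalities follow from them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subspaces and linear maps}
For $S\subseteq[n]$ we write $\R^S={\rm span}\{e_k:k\in S\}$, and $\pi_j$ stands for $P_{\R^{S_j}}$. If $A:E\to F$ is a linear map between Euclidean spaces of equal dimension, $|\det A|$ is computed in orthonormal bases. Thus the adjoint $A^t$ satisfies $|\det A^t|=|\det A|$, and $\int_F\varphi=|\det A|\int_E\varphi\circ A$ when $A$ is invertible. The space $\{0\}$ carries the unit mass, and empty products and determinants equal $1$.

\subsection{The H\"older and Pr\'ekopa-Leindler inequalities on the line}

\begin{lemma}\label{lem:line}
Let $q_1,\dots,q_r>0$ have sum $1$. Let $h_1,\dots,h_r:\R\to[0,\infty)$ be bounded integrable Borel functions, and let $h:\R\to[0,\infty]$ be a Borel function with $h(\sum_jq_jt_j)\geqslant\prod_jh_j^{q_j}(t_j)$ for all $t_1,\dots,t_r\in\R$. Then
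$$
\int_\R\prod_{j=1}^rh_j^{q_j}\leqslant\prod_{j=1}^r\Big(\int_\R h_j\Big)^{q_j}\leqslant\int_\R h.
$$
\end{lemma}

\begin{proof}
We may assume that every $a_j=\int h_j$ is positive, since otherwise the first two terms vanish. The first inequality follows by integrating $\prod_j(h_j/a_j)^{q_j}\leqslant\sum_jq_jh_j/a_j$.

For the second, assume by homogeneity that $\sup h_j=1$ for all $j$. Non-empty compact sets $A,B\subseteq\R$ satisfy $|A+B|\geqslant|A|+|B|$, because $A+B$ contains $A+\min B$ and $\max A+B$, which share only one point. Let $0<s<1$. The sets $\{h_j>s\}$ are non-empty, and for any non-empty compact $K_j\subseteq\{h_j>s\}$ we have $\sum_jq_jK_j\subseteq\{h>s\}$. By inner regularity, $|\{h>s\}|\geqslant\sum_jq_j|\{h_j>s\}|$. Integrating over $s\in(0,1)$ gives
\[
\int_\R h\geqslant\sum_{j=1}^rq_j\int_\R h_j\geqslant\prod_{j=1}^r\Big(\int_\R h_j\Big)^{q_j}.\qedhere
\]
\end{proof}

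\section{The affine invariant Finner inequality and its reverse}\label{sec:finner}

We begin with the canonical basis.

\begin{proposition}\label{prop:coord}
Let $S_1,\dots,S_m$ be a uniform cover of $[n]$ with weights $p_1,\dots,p_m$. Let $g_j:\R^{S_j}\to[0,\infty)$ be integrable and let $g:\R^n\to[0,\infty]$ be measurable, with
\begin{equation}\label{eq:hyp}
g\Big(\sum_{j=1}^mp_jx_j\Big)\geqslant\prod_{j=1}^mg_j^{p_j}(x_j)\qquad\text{for all }x_j\in\R^{S_j}.
\end{equation}
Then
\begin{equation}\label{eq:two}
\int_{\R^n}\prod_{j=1}^mg_j^{p_j}(\pi_jx)\,dx\leqslant\prod_{j=1}^m\Big(\int_{\R^{S_j}}g_j\Big)^{p_j}\leqslant\int_{\R^n}g.
\end{equation}
In particular, taking $g\equiv\infty$, the first inequality holds for all integrable $g_j\geqslant0$.
\end{proposition}

\begin{proof}
Setting $g_j=0$ and $g=\infty$ on suitable null sets makes all the functions Borel, preserves \eqref{eq:hyp} and changes none of the integrals. Truncating the $g_j$ also preserves \eqref{eq:hyp}, so by monotone convergence we may assume that they are bounded and have bounded support.

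We use induction on $n$. For $n=0$ the first inequality is an identity and the second is \eqref{eq:hyp}. Let $n\geqslant1$ and $J=\{j:n\in S_j\}$, so that $\sum_{j\in J}p_j=1$. The sets $S_j'=S_j\setminus\{n\}$ are a uniform cover of $[n-1]$ with the same weights. Define $G$ on $\R^{n-1}=e_n^\perp$ and $G_j$ on $\R^{S_j'}$ by
$$
G(y)=\int_\R g(y+te_n)\,dt,\qquad
G_j(y)=\begin{cases}\int_\R g_j(y+te_n)\,dt,&j\in J,\\ g_j(y),&j\notin J.\end{cases}
$$
By Tonelli's theorem these are Borel functions with $\int G=\int g$ and $\int G_j=\int g_j$. The $G_j$ are again bounded and have bounded support.

Fix points $y_j\in\R^{S_j'}$ and put $c=\prod_{j\notin J}g_j^{p_j}(y_j)$. By \eqref{eq:hyp}, for all real $t_j$, $j\in J$,
$$
g\Big(\sum_{j=1}^mp_jy_j+\Big(\sum_{j\in J}p_jt_j\Big)e_n\Big)\geqslant c\prod_{j\in J}g_j^{p_j}(y_j+t_je_n).
$$
If $c>0$, we divide by $c$ and apply Lemma \ref{lem:line} with the weights $(p_j)_{j\in J}$ to get
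\begin{equation}\label{eq:step}
\int_\R c\prod_{j\in J}g_j^{p_j}(y_j+te_n)\,dt\leqslant\prod_{j=1}^mG_j^{p_j}(y_j)\leqslant G\Big(\sum_{j=1}^mp_jy_j\Big).
\end{equation}
If $c=0$, this is trivially true.

The second inequality in \eqref{eq:step} says that $G$ and the $G_j$ satisfy \eqref{eq:hyp} in dimension $n-1$. In the first, take $y_j=\pi_jy$ with $y\in\R^{n-1}$, so that the integrand becomes $\prod_{j=1}^mg_j^{p_j}(\pi_j(y+te_n))$. Integrating in $y$ and then using the induction hypothesis, we find
$$
\int_{\R^n}\prod_{j=1}^mg_j^{p_j}(\pi_jx)\,dx\leqslant\int_{\R^{n-1}}\prod_{j=1}^mG_j^{p_j}(\pi_jy)\,dy\leqslant\prod_{j=1}^m\Big(\int G_j\Big)^{p_j}\leqslant\int G,
$$
which gives \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $E_j=\widetilde H_j^\perp$. Let $W$ be the linear map with $We_i=w_i$, and let $W_j:\R^{S_j}\to E_j$ be the restriction of $P_{E_j}W$. Since $W$ maps $\R^{[n]\setminus S_j}$ onto $\widetilde H_j$, it is block triangular as a map from $\R^{S_j}\oplus\R^{[n]\setminus S_j}$ to $E_j\oplus\widetilde H_j$. Hence
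\begin{equation}\label{eq:intertwine}
P_{E_j}W=W_j\pi_j,
\end{equation}
and the numbers $D=|\det W|=|\wedge_{i=1}^nw_i|$ and $D_j=|\det W_j|$ are related by $D=D_j\,|\wedge_{k\notin S_j}w_k|$. In particular each $W_j$ is invertible, and
$$
BL_1=\frac{D}{\prod_{j=1}^mD_j^{p_j}}.
$$

Substitute $x=Wy$, use \eqref{eq:intertwine}, and apply the first inequality in \eqref{eq:two} to $g_j=f_j\circ W_j$:
$$
\int_{\R^n}\prod_{j=1}^mf_j^{p_j}(P_{E_j}x)\,dx=D\int_{\R^n}\prod_{j=1}^mf_j^{p_j}(W_j\pi_jy)\,dy\leqslant D\prod_{j=1}^m\Big(\frac1{D_j}\int_{E_j}f_j\Big)^{p_j}.
$$
This is \eqref{eq:direct}.

Taking adjoints in \eqref{eq:intertwine} shows that $W^t$ agrees on $E_j$ with the isomorphism $W_j^t:E_j\to\R^{S_j}$. So if we now define $g$ and $g_j$ by $f=g\circ W^t$ and $f_j=g_j\circ W_j^t$, the hypothesis on $f$ becomes \eqref{eq:hyp}. The second inequality in \eqref{eq:two} gives
$$
D\int_{\R^n}f=\int_{\R^n}g\geqslant\prod_{j=1}^m\Big(\int_{\R^{S_j}}g_j\Big)^{p_j}=\prod_{j=1}^m\Big(D_j\int_{E_j}f_j\Big)^{p_j}.
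$$
This is \eqref{eq:reverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
The last two paragraphs apply to any subspaces $E_j$ and isomorphisms $W$, $W_j$ satisfying \eqref{eq:intertwine}, and give the constant $|\det W|/\prod_j|\det W_j|^{p_j}$. With $We_i=w_i$ as before, let $V_j:\R^{S_j}\to H_j$ be the restriction of $W$, so that $|\det V_j|=|\wedge_{k\in S_j}w_k|$. Taking adjoints gives $V_j^tP_{H_j}=\pi_jW^t$, that is,
$$
P_{H_j}(W^t)^{-1}=(V_j^t)^{-1}\pi_j.
$$
This has the form \eqref{eq:intertwine}, and the resulting constant is $\prod_j|\det V_j|^{p_j}/|\det W|=BL_2$.
\end{proof}

\begin{rmk}
The characteristic functions of the cubes $[0,1]^n$ and $[0,1]^{S_j}$ satisfy \eqref{eq:hyp} and make all three terms of \eqref{eq:two} equal to $1$. Undoing the substitutions shows that the constants in both theorems are attained.
\end{rmk}

\section{Loomis-Whitney type inequalities and their duals}\label{sec:LW}

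The deductions made in \cite{L} and \cite{ABBC} now give elementary proofs of the affine invariant Bollob\'as-Thomason inequality and its dual. They include both halves of \eqref{eq:LWM}.

\begin{cor}[{\cite[Theorems 1.4 and 1.6]{ABBC}}]
Let $d_j$ be the cardinality of $S_j$. Take either $E_j=\widetilde H_j^\perp$ for all $j$ and $C=BL_1$, or $E_j=H_j$ for all $j$ and $C=BL_2$. Every compact set $K\subseteq\R^n$ satisfies
$$
|K|\leqslant C\prod_{j=1}^m|P_{E_j}K|^{p_j},
$$
and every convex body $K$ containing the origin satisfies
$$
n!\,|K|\geqslant\frac1C\prod_{j=1}^m\big(d_j!\,|K\cap E_j|\big)^{p_j}.
$$
\end{cor}

\begin{proof}
For the first claim, apply the direct inequality to $f_j=\chi_{P_{E_j}K}$. For the second, let $\Vert x\Vert_K=\inf\{t>0:x\in tK\}$, and apply the reverse inequality to $f=e^{-\Vert\cdot\Vert_K}$ and $f_j=f|_{E_j}$. Its hypothesis holds because $\Vert\cdot\Vert_K$ is sublinear, and for any subspace $E$ of dimension $d$ we have $\int_Ef=\int_0^\infty e^{-t}|tK\cap E|\,dt=d!\,|K\cap E|$.
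\end{proof}

\end{document}
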